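\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\La}{\Lambda}
\newcommand{\iH}{\infty_{\mathrm H}}
\newcommand{\iO}{\infty_{\mathrm O}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\title[Uniform asymptotics of rational Painlev\'e-IV functions]{Uniform asymptotics of rational Painlev\'e-IV functions for all degrees and all aspect ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

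\begin{document}

\begin{abstract}
The rational Painlev\'e-IV functions built from the generalized Hermite polynomials $H_{m,n}$ are known to approach algebraic functions outside a curvilinear rectangle when $m,n\to\infty$ with $m/n$ fixed. We replace this limit by an inequality with one absolute constant. It holds for all $m,n\geq0$, so the ratio is unrestricted and one index may stay bounded. It holds to all orders, up to the boundary of the rectangle and a logarithmic distance past it, outside neighborhoods of the corners that are bounded in the natural metric. The indices need not be integers, and the generalized Okamoto solutions are covered as well. For the Hermite solutions we compute the boundary-layer term, uniformly in $m$ and $n$, and find that the error bound is attained. The proof works directly with the differential equation. Its uniformity comes from a distortion theorem for multivalent functions.
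\end{abstract}
\maketitle

\section{Introduction}

The Painlev\'e-IV equation
\begin{equation}\label{p4}
w''=\frac{(w')^2}{2w}+\frac32w^3+4yw^2+2(y^2-\alpha)w+\frac{\beta}{w},\qquad w=w(y),
\end{equation}
has two classes of rational solutions, generated by the generalized Hermite and the generalized Okamoto polynomials \cite{Murata,NY}. The first class describes moments of the characteristic polynomial of the Gaussian Unitary Ensemble \cite{FW}; further applications are collected in \cite{B}. Up to a constant factor, the generalized Hermite polynomial $H_{m,n}$ is the Hankel determinant $\det(H_{m+j+k})_{j,k=0}^{n-1}$ of classical Hermite polynomials, with $H_{m,0}=1$. The associated rational functions are
\begin{equation}\label{three}
w^{(I)}_{m,n}=\frac{d}{dy}\log\frac{H_{m+1,n}}{H_{m,n}},\qquad
w^{(II)}_{m,n}=\frac{d}{dy}\log\frac{H_{m,n}}{H_{m,n+1}},\qquad
w^{(III)}_{m,n}=-2y-w^{(I)}_{m,n}-w^{(II)}_{m,n}.
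\end{equation}
The third solves \eqref{p4} with $\alpha=n-m$ and $\beta=-2(m+n+1)^2$. It determines the other two, which solve \eqref{p4} with other parameters, through the relation \cite{NY}
\begin{equation}\label{companion}
w^{(II)}_{m,n}-w^{(I)}_{m,n}=\frac{(w^{(III)}_{m,n})'+2(m+n+1)}{w^{(III)}_{m,n}}.
\end{equation}

Clarkson \cite{Clarkson} observed that the zeros of $H_{m,n}$ fill a curvilinear rectangle. Buckingham \cite{B} determined this \emph{elliptic region} $E_r$ and proved the following. Fix a rational number $r\geq1$ and a point $x$ in the \emph{genus-zero region}, the exterior of $E_r$. If $m,n\to\infty$ with $m/n=r$, then each function $n^{-1/2}w_{m,n}(m^{1/2}x)$ equals an explicit algebraic function of $x$ up to an error $\cO(1/n)$. The constant in this error depends on $r$ and on the distance from $x$ to $E_r$.

Here we remove the requirements that the ratio be fixed, that both indices be large, that $x$ stay away from the sides of $E_r$, and that the indices be integers. The reciprocal of a certain distance to the corners replaces $1/n$ as the small parameter.

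\subsection{Outline and results}
Let $\mu,\nu>0$ be real, and set
\begin{equation}\label{params}
N:=\mu+\nu,\qquad \alpha=\nu-\mu,\qquad\beta=-2N^2.
\end{equation}
This gives all real $(\alpha,\beta)$ with $2\alpha^2<-\beta$. The function $w^{(III)}_{m,n}$ corresponds to $\mu=m+\frac12$, $\nu=n+\frac12$. In \S\ref{sec-curve} we study the curve $\cC$ of triples $(A,B,W)\in\mathbb C^3$ with
\begin{equation}\label{curve}
A(B-W)=2\nu,\qquad B(W-A)=2\mu,
\end{equation}
regarded as a four-sheeted cover of the plane of $y:=-\frac12(A+B+W)$. The function $W$ makes the derivative-free terms of \eqref{p4} vanish. Among the four points of $\cC$ over $y=\infty$ there is one, $\iH$, at which $W\sim-2y$, and one, $\iO$, at which $W\sim-\frac23y$. Write $\widehat X:=A+B+W-2X$ for $X\in\{A,B,W\}$, and define
\begin{gather}
\La^2:=A^2+B^2+W^2-2AB-2BW-2WA,\\
Z:=\frac{y\La}{2}+\mu\log\frac{\widehat A+\La}{\widehat A-\La}-\nu\log\frac{\widehat B+\La}{\widehat B-\La}.\label{Zdef}
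\end{gather}
Then $dZ=\La\,dy$, and $\Re Z$ is well defined up to sign. We call the zeros of $\La$ \emph{vertices}. In \S\ref{sec-geometry} we show that the set $\Re Z=0$ is a finite graph with these vertices. We also show that a branch of $Z$ maps each component of its complement conformally onto the half-plane $\Re Z>0$.

\begin{definition}\label{def-outer}
An \emph{outer half-plane} is one of the four components attached to $\iH$ or one of the four attached to $\iO$. We identify it with $\{\Re Z>0\}$. Its vertices form a finite set $\cV\subset i\mathbb R$, which divides the imaginary axis into finite edges and two infinite edges. By continuation along horizontal lines, $y,A,B,W,\La$ become holomorphic functions on
\[
\cD:=\mathbb C\setminus\big(\cV+(-\infty,0]\big).
\]
For $Z\in\cD$ we put $D=D(Z):=\dist(Z,\cV)$.
\end{definition}

These objects extend those of \cite{B}. If $\mu\geq\nu$, $r=\mu/\nu$ and $x=\mu^{-1/2}y$, then on the branch at $\iH$ the functions $\nu^{-1/2}A$, $\nu^{-1/2}B$, $\nu^{-1/2}W$ are the three limits in \cite[Theorems 1--3]{B}. Let $E_{\mu,\nu}$ be the closure of $\mu^{1/2}E_{\mu/\nu}$ if $\mu\geq\nu$, and $iE_{\nu,\mu}$ otherwise. The four closed half-planes at $\iH$ project onto the closed exterior of $E_{\mu,\nu}$. Their finite edges are its sides and their vertices are its corners (see \S\ref{subsec-boundary}).

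Multiply the two terms of \eqref{p4} that contain derivatives by $\hbar^2$. The resulting equation has a unique formal solution $\sum_{k\geq0}\hbar^{2k}W_k$ with $W_0=W$. The coefficients are rational functions on $\cC$; for instance, $W_1=\La^{-2}\big(W''-(W')^2/(2W)\big)$. In \S\ref{sec-expansion} we prove the following.

\begin{theorem}\label{thm-main}
There is an absolute constant $C$ with the following property. Let $\mu,\nu>0$ and fix an outer half-plane. Then \eqref{p4}, with parameters \eqref{params}, has exactly one solution $w^+$ such that $w^+/W\to1$ as $Z\to\infty$ in some half-plane $\Im Z\geq T$. Suppose that $K\geq1$ is an integer and that $Z\in\cD$ satisfies
\begin{equation}\label{range}
D\geq CK,\qquad e^{-\Re Z}\leq D^{1/2}/C.
\end{equation}
Then $y(Z)$ is neither a pole nor a zero of $w^+$, and the remainder $\mathcal R_K:=w^+-\sum_{k<K}W_k$ satisfies
\begin{equation}\label{main}
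|\mathcal R_K|+\left|\frac{\mathcal R_K'}{\La}\right|\leq C\left|\frac W\La\right|^{1/2}\left(D^{1/2}\Big(\frac{CK}{D}\Big)^{2K}+e^{-\Re Z}\right).
\end{equation}
The term $e^{-\Re Z}$ can be omitted if $\Im Z\geq\Im v$ for all $v\in\cV$. The same statements hold with the vertical direction reversed, and define a solution $w^-$.
\end{theorem}

The range \eqref{range} with $K=1$ contains the closed half-plane, apart from discs of absolute radius about the vertices. It also reaches a distance $\frac12\log D-\cO(1)$ beyond the boundary. Taking $K$ proportional to $D$ makes the first error term exponentially small in $D$.

\begin{theorem}\label{thm-rational}
Let $w$ be a rational solution for the parameters \eqref{params} with $w\sim-2y$ (respectively $w\sim-\frac23y$) as $y\to\infty$. Then $w=w^+=w^-$ for each outer half-plane at $\iH$ (respectively $\iO$).

In particular, let $m,n\geq0$ be any integers, let $\mu=m+\frac12$ and $\nu=n+\frac12$, and fix an outer half-plane at $\iH$. If \eqref{range} holds with $K=1$, then
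\begin{equation}\label{rational}
w^{(I)}_{m,n}=A-\frac{\widehat W}{\La^2}+\cO(\cE),\qquad
w^{(II)}_{m,n}=B+\frac{\widehat W}{\La^2}+\cO(\cE),\qquad
w^{(III)}_{m,n}=W+\cO(\cE)
\end{equation}
with absolute implied constants. Here $\cE:=|W/\La|^{1/2}\big(D^{-3/2}+e^{-\Re Z}\big)$, and the term $e^{-\Re Z}$ is needed only if $\Im Z$ lies between the heights of two vertices.
\end{theorem}

Away from the boundary this takes a simple form.

\begin{theorem}\label{thm-euclid}
There is an absolute constant $C$ such that the following holds for all $m,n\geq0$. Let $N=m+n+1$ and $\delta:=\min\{1,N^{-1/2}\dist(y,E_{m+1/2,n+1/2})\}$. If $\delta\geq CN^{-2/3}$, then the three error terms in \eqref{rational} are at most $C\delta^{-5/2}N^{-3/2}$ in modulus.
\end{theorem}

For fixed $r$ and $x$, dropping the terms $\widehat W/\La^2$ and replacing $(\mu,\nu)$ by $(m,n)$ costs $\cO(n^{-1/2})$, and we recover \cite[Theorems 1--3]{B}. In the scaling of that paper, the error in Theorem \ref{thm-euclid} is $\cO(n^{-1/2}m^{-3/2})$ for fixed $\delta$, uniformly over $1\leq n\leq m$.

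Both terms in $\cE$ are present for every $m$ and $n$ for which the theorem reaches the sides. The first is attained as $y\to\infty$, where $W_1\sim1/(4y^3)$. For the second we have an exact result. Put $\gamma(x):=\Gamma(x+\frac12)(e/x)^x$, which lies between two positive constants for $x\geq\frac12$.

\begin{theorem}\label{thm-edge}
There is an absolute constant $C$ such that the following holds for all integers $m\geq C$ and $n\geq0$. Take the outer half-plane at $\iH$ that contains the far part of the positive imaginary $y$-axis, and let $J$ be the finite edge crossed by that axis. If \eqref{range} holds, $|\Re Z|\leq D/2$ and $i\Im Z\in J$, then
\[
w^{(III)}_{m,n}-\sum_{k<K}W_k=2\kappa\Big(\frac W\La\Big)^{1/2}e^{-Z}\left(1+\cO\Big(\frac1D+\frac{e^{-\Re Z}}{D^{1/2}}\Big)\right)+\cO\left(\Big|\frac W\La\Big|^{1/2}D^{1/2}\Big(\frac{CK}D\Big)^{2K}\right).
\]
The implied constants are absolute, and $\kappa$ is independent of $Z$, with
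\[
|\kappa|=\frac{1}{2\sqrt\pi}\,\frac{\gamma(m+\frac12)}{\gamma(n+\frac12)}.
\]
\end{theorem}

The other three sides follow from the symmetry $H_{m,n}(iy)=i^{mn}H_{n,m}(y)$.

\begin{remark}
Theorem \ref{thm-rational} accounts for every rational solution of \eqref{p4}. Each solution belongs to a triple with $f_1+f_2+f_3=-2y$ satisfying $f_3'=f_3(f_2-f_1)-2a_3$ and its cyclic permutations, where $a_1+a_2+a_3=1$ \cite{NY}. Here $f_3$ solves \eqref{p4} with $\alpha=a_2-a_1$ and $\beta=-2a_3^2$. By the classification of rational solutions \cite{Murata,NY}, no $a_j$ equals $\frac12$. After a cyclic relabeling, $a_1-\frac12$ and $a_2-\frac12$ therefore have the same sign. Then $2\alpha^2<-\beta$, and the same classification gives $f_3\sim-2y$ or $f_3\sim-\frac23y$. The functions $f_1$ and $f_2$ are recovered from $f_3$ as in \eqref{companion}.
\end{remark}

\begin{remark}
We make no claim in the discs $D=\cO(1)$ about the vertices, where there is no small parameter, or deeper inside the pole region than \eqref{range} allows. We have not computed a numerical value of $C$.
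\end{remark}

\subsection{A comment on the literature}
The closest results are those of \cite{B} and of Buckingham and Miller \cite{BM}. The second paper treats both classes of rational solutions by the isomonodromy method. It gives the algebraic approximation outside the pole region and an elliptic one inside, for a fixed limiting aspect ratio. Masoero and Roffelsen located the zeros of $H_{m,n}$ for fixed $n$ in \cite{MR1} and, by a different analysis, for fixed $m/n$ in \cite{MR2}. The theorems above describe the functions themselves in both regimes and in all those between them.

Several of our tools are classical. The differential $\La^2dy^2$ defines the Stokes geometry of a Painlev\'e equation in the sense of Kawai and Takei \cite{KT}. Integral equations along progressive paths are standard in WKB theory \cite{Olver} and in the construction of tronqu\'ee solutions \cite{JK}. For a fixed equation with a small parameter, the summation of the formal solution is studied in \cite{KK}, and for Painlev\'e I in \cite{AMNO}. The iteration in Lemma \ref{lem-series} follows Neishtadt \cite{Neishtadt}. The step that makes everything independent of $\mu$ and $\nu$ is Lemma \ref{lem-koebe}. It bounds all coefficients of the equation in terms of $D$ alone, even when the curve $\cC$ degenerates.

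\subsection{Notation}
A prime denotes $d/dy$ and a dot denotes $d/dZ$. The symbols $\lesssim$, $\gtrsim$, $\asymp$ and $\cO$ involve only absolute constants, except in limits taken with fixed parameters. The letters $c$ and $C$ denote small and large positive absolute constants. We write $M:=|A|+|B|+|W|$, so that $|\La|\leq M$ and $|y|\leq M/2$.

\section{The associated algebraic curve}\label{sec-curve}

Adding the equations \eqref{curve} gives $W(B-A)=2N$. Hence $A$, $B$ and $W$ never vanish, and
\begin{equation}\label{quartic}
A=-y-\frac W2-\frac NW,\qquad B=-y-\frac W2+\frac NW,\qquad 3W^4+8yW^3+4(y^2-\alpha)W^2-4N^2=0.
\end{equation}
With $p:=AB$ we have $BW=p+2\mu$ and $AW=p-2\nu$. So $(p,ABW)$ identifies $\cC$ with the nonsingular cubic
\[
(ABW)^2=p(p+2\mu)(p-2\nu)
\]
punctured at $p=0,\infty,2\nu,-2\mu$. The first two punctures are $\iH$ and $\iO$. We call the other two \emph{inner}. On the compact curve, $A$, $B$, $W$ and $\La^2$ are nonconstant meromorphic functions of degree at most $8$.

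\begin{lemma}\label{lem-identities}
For $X\in\{A,B,W\}$,
\begin{equation}\label{identities}
\La^2=\widehat X^2-\frac{4ABW}{X},\qquad p'=\frac{4ABW}{\La^2},\qquad \frac{X'}{X}=\frac{2\widehat X}{\La^2},\qquad(\La^2)'=8y-\frac{48ABW}{\La^2}.
\end{equation}
Moreover $Z'=\La$.
\end{lemma}

\begin{proof}
The first identity is immediate, as is $\sum X\widehat X=-\La^2$. The three products $AB$, $BW$, $AW$ all have derivative $p'$, so $2X'/X=p'\widehat X/(ABW)$. Inserting this in $A'+B'+W'=-2$ gives the second and third identities. The fourth follows from $\La^2=4y^2-4e_2$, where $e_2:=AB+BW+WA$.

Let $L_X:=\log\big((\widehat X+\La)/(\widehat X-\La)\big)$. Using \eqref{identities} and $\widehat X=-2y-2X$, we find
\[
L_X'=-\frac{4(\La^2+3X\widehat X)}{\La^3}.
\]
Thus $\sum L_X'=0$, and consequently
\[
\mu L_A'-\nu L_B'=\frac12\sum_X\frac{ABW}{X}L_X'=-\frac{2e_2}{\La}+\frac{12yABW}{\La^3}=\La-\Big(\frac{y\La}2\Big)'.\qedhere
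\]
\end{proof}

By a \emph{trajectory} we mean a maximal curve on $\cC$, avoiding the vertices, along which $\La\,dy$ is purely imaginary.

\begin{lemma}\label{lem-size}
There is an absolute constant $C_0$ such that the part of $\cC$ where $|y|>C_0N^{1/2}$ consists of four punctured discs, one about each puncture, and the following hold.
\begin{itemize}
\item[(a)] Outside these discs, $M\asymp|W|\asymp N^{1/2}$.
\item[(b)] In the discs about $\iH$ and $\iO$, $M\asymp|W|\asymp|\La|\asymp|y|$.
\item[(c)] In the two inner discs, $M\asymp|\La|$ and $|W\La|\asymp N$.
\item[(d)] A trajectory that meets one of the discs tends to its puncture in at least one direction.
\end{itemize}
\end{lemma}

\begin{proof}
By homogeneity we may take $N=1$, so that $|\alpha|<1$. For bounded $y$ the roots of the quartic in \eqref{quartic} are bounded above and below, which gives (a). For large $y$ the implicit function theorem shows that the roots are $-2y$, $-\frac23y$ and $\pm1/y$, each multiplied by $1+\cO(y^{-2})$, uniformly in $\alpha$. Since $\La^2=3W^2+4yW+4/W^2$, on each branch $\La=\lambda y(1+\cO(y^{-2}))$, with $\lambda^2=4$ or $\lambda^2=-\frac43$. This gives (b) and (c).

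For (d) put $\zeta=\lambda y^2/2$. If $C_0$ is large, then $|d\zeta/dZ-1|\leq\frac1{10}$ for $|y|>C_0/2$. Follow the trajectory in a direction in which $|\Im\zeta|$ increases. It increases at rate at least $\frac9{10}$, while $\Re\zeta$ changes at rate at most $\frac1{10}$. So $|\zeta|$ stays above half of its initial value and tends to infinity.
\end{proof}

\section{Geometry of the genus-zero region}\label{sec-geometry}

\subsection{Decomposition into half-planes}\label{subsec-boundary}

\begin{lemma}\label{lem-halfplanes}
The set $\Re Z=0$ is a graph in $\cC$ with $\cO(1)$ edges. A branch of $Z$ maps each component of its complement conformally onto $\{\Re Z>0\}$, and four components are attached to each puncture. The two components that share an infinite edge are attached to the same puncture. The finite edges lie in $|y|\leq C_0N^{1/2}$, and the closure of an outer half-plane does not meet the inner discs.
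\end{lemma}

\begin{proof}
By Lemma \ref{lem-identities}, $dy$ is $\La^2/4$ times the nowhere vanishing differential $dp/(ABW)$. So the quadratic differential $\La^2dy^2$ vanishes exactly at the vertices. It has a pole of order $6$ at each of the four punctures, and hence $24$ zeros counted with multiplicity.

We use the structure theorem for trajectories (\cite[Chapter III]{Jenkins}, \cite{Strebel}). A compact surface carrying a quadratic differential with zeros, all of whose poles have order at least $3$, decomposes into finitely many half-plane, strip, ring and density domains. A pole of order $k$ has $k-2$ half-plane domains. A half-plane domain has a zero on its boundary, and a strip or ring domain has a zero on each of its two sides.

By \eqref{Zdef}, $\Re Z$ changes sign with $\La$ and vanishes at every vertex. Thus $|\Re Z|$ is a single-valued function, constant along trajectories and constant on no open set. This excludes density domains. It also excludes strip and ring domains, because $\Re Z$ would vanish on both sides of a domain of positive width. Only half-plane domains remain, and $\Re Z=0$ on their boundaries.

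Both ends of each trajectory in a half-plane, and both infinite edges of its boundary, tend to the puncture to which it is attached. A finite edge tends to no puncture. The remaining assertions follow from this and Lemma \ref{lem-size}(d).
\end{proof}

We now compare this with the boundary curve of \cite{B}. Let $\mu\geq\nu$. The region $E_r$ is a Jordan domain, and the branch at $\iH$ is holomorphic outside it. It is defined by a phase function $\varphi(z)$ with a distinguished critical point $z_0$. The zero set of $\Re\varphi(z_0)$ consists of $\partial E_r$ and four arcs from the corners to infinity (\cite[\S3.2]{B}, \cite[\S2.1]{MR2}). In the variable $s=\nu^{1/2}/z$ one has $\nu\,d\varphi=\pm q^{1/2}ds$, where
\[
q=4(s-y)^2+4(\mu-\nu)+\frac{b(y)}{s}+\frac{N^2}{s^2}=\frac{4(s-s_0)^2\varrho(s)^2}{s^2}.
\]
Here $s_0=-W/2$ corresponds to $z_0$, the function $\varrho^2$ is a monic quadratic, and $\varphi$ vanishes at a zero of $\varrho$. Since $\partial_yq$ vanishes at $s_0$, we get $\partial_yq^{1/2}=-2\partial_s\varrho$. Hence the $y$-derivative of $\nu\varphi(z_0)$ is $\pm2\varrho(s_0)=\pm\La$. Both $\nu\Re\varphi(z_0)$ and $\Re Z$ vanish at the corners, so they agree up to sign. The four arcs therefore cut the exterior of $E_{\mu,\nu}$ into the projections of the four half-planes at $\iH$. The case $\mu<\nu$ follows from the symmetry $(A,B,W,\mu,\nu)\mapsto(iB,iA,iW,\nu,\mu)$.

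\subsection{Uniform bounds on the coefficients}
From now on an outer half-plane is fixed. We use the following distortion theorem \cite[Theorem 5.1]{Hayman}. If $\phi$ is holomorphic and zero-free in $|z-z_1|<t$ and takes no value more than $k$ times, then
\begin{equation}\label{hayman}
\left|\frac{d\phi}{dz}(z_1)\right|\leq\frac{4k}{t}\,|\phi(z_1)|.
\end{equation}

\begin{lemma}\label{lem-koebe}
Let $Z\in\cD$ and $D=D(Z)$. The functions $A,B,W,\La$ continue holomorphically to the disc of radius $D$ about $Z$. On the disc of radius $D/2$ their logarithmic $Z$-derivatives are $\cO(1/D)$, so their moduli vary by bounded factors, and
\begin{equation}\label{eps}
\varepsilon:=\frac{M}{|\La|^3}+\frac{|ABW|}{|\La|^5}\lesssim\frac1D.
\end{equation}
In particular $|\La|^2\gtrsim D$. Every finite edge has length $\cO(N)$.
\end{lemma}

\begin{proof}
The disc of radius $D$ meets the imaginary axis within at most one edge. By Lemma \ref{lem-halfplanes} there is a whole half-plane on each side of that edge. So the disc maps holomorphically into $\cC$, avoids the vertices, and covers no point more than twice. On it $A,B,W,\La^2$ are zero-free and take no value more than $16$ times. Now \eqref{hayman} gives the bound on the logarithmic derivatives.

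By \eqref{identities}, $\dot X/X=2\widehat X/\La^3$. Since $2A=\widehat B+\widehat W$, and similarly for $B$ and $W$, we obtain $M/|\La|^3\lesssim1/D$. The logarithmic derivative of $\La^2$ is $8y/\La^3-48ABW/\La^5$, which gives the rest of \eqref{eps}. As $|\La|\leq M$, we also get $|\La|^2\gtrsim D$. At the midpoint of a finite edge of length $L$ this reads $L\lesssim|\La|^2$, and there $|\La|^2\lesssim N$ by Lemmas \ref{lem-size}(a) and \ref{lem-halfplanes}.
\end{proof}

If $\Re Z<0$ and $Z$ lies directly to the left of a finite edge of length $L$, we set $\rho(Z):=\min\{D,L\}$. At all other points of $\cD$ we set $\rho(Z):=D$. Then
\begin{equation}\label{WL}
|W\La|\gtrsim\rho\quad\text{on }\cD.
\end{equation}
Indeed, outside the inner discs $|W\La|\gtrsim|\La|^2\gtrsim D$. The inner discs are reached only to the left of a finite edge, and there $|W\La|\asymp N\gtrsim L$.

\section{Asymptotic expansion of the Painlev\'e-IV functions}\label{sec-expansion}

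We first bring \eqref{p4} to a normal form. We then construct one model solution for each long edge and show that it is approximated by the formal series. Finally we compare the model solutions with one another.

\subsection{The Liouville transformation ($w\to\eta$)}
Fix branches of $W^{1/2}$ and $\La^{1/2}$ on the simply connected domain $\cD$, and write
\begin{equation}\label{eta}
w=W(1+u)^2,\qquad \eta:=(W\La)^{1/2}u.
\end{equation}
The function $v=W^{1/2}(1+u)$ satisfies $v''=\frac34v^5+2yv^3+(y^2-\alpha)v-N^2v^{-3}$. By \eqref{quartic} the right-hand side equals $W^{1/2}G(1+u)$, where
\[
G(x):=\tfrac34W^2(x^5-x)+2yW(x^3-x)-\tfrac14(A-B)^2(x^{-3}-x).
\]
We have $G(1)=0$, $G_x(1)=\La^2$ and $G_{xx}(1)=-3\La^2-12W\widehat W$. Also $|G_{xxx}|\lesssim M^2$ for $|x-1|\leq\frac12$. Since $v=W^{1/2}+\La^{-1/2}\eta$, equation \eqref{p4} becomes
\begin{equation}\label{normal}
\ddot\eta-g\eta+f=\eta+F(Z,\eta),
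\end{equation}
with
\[
g:=\La^{-1/2}\frac{d^2\La^{1/2}}{dZ^2},\qquad f:=\La^{-3/2}(W^{1/2})'',\qquad F:=W^{1/2}\La^{-3/2}\big(G(1+u)-\La^2u\big).
\]
Inserting $\hbar^2$ in \eqref{p4} amounts to multiplying the left-hand side of \eqref{normal} by $\hbar^2$. Note that $F(Z,0)=0$, and that for $|u|\leq\frac12$,
\begin{equation}\label{Theta}
|\partial_\eta F|=\frac{|G_x(1+u)-G_x(1)|}{|\La|^2}\lesssim\Theta(u):=\Big(1+\frac{|W\widehat W|}{|\La|^2}\Big)|u|+\frac{M^2}{|\La|^2}|u|^2.
\end{equation}

\begin{lemma}\label{lem-normal}
On $\cD$ we have $|f|\lesssim\rho^{-3/2}$ and $|g|\lesssim\rho^{-2}$. If $|\eta|\leq c\rho^{1/2}$, then $|u|\leq\frac12$ and $|\partial_\eta F|\lesssim\Theta(u)\lesssim\rho^{-1/2}|\eta|$.
\end{lemma}

\begin{proof}
The bound on $g$ follows from Lemma \ref{lem-koebe} and Cauchy's estimate. By \eqref{identities} and \eqref{eps},
\begin{equation}\label{key}
\frac{|(W^{1/2})'|^2}{|\La|}=\frac{|W\widehat W^2|}{|\La|^5}\leq\frac{|W|}{|\La|^3}+\frac{4|ABW|}{|\La|^5}\lesssim\frac1D
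\end{equation}
on the disc of radius $D/2$. Since $f=\La^{-1/2}\frac{d}{dZ}(W^{1/2})'$, Cauchy's estimate gives $|f|\lesssim D^{-3/2}$.

By \eqref{WL}, $|u|\lesssim\rho^{-1/2}|\eta|$. By \eqref{key}, $|W\widehat W||u|/|\La|^2\lesssim D^{-1/2}|\eta|$. Outside the inner discs $M\lesssim|W|$, so the last term of $\Theta$ is $\cO(M|\eta|^2/|\La|^3)=\cO(|\eta|^2/D)$. In the inner discs it is $\cO(|u|^2)$. In both cases it is $\cO(|\eta|^2/\rho)$.
\end{proof}

\subsection{The model solutions}
Let $R$ be a large absolute constant. Call an edge $J=(ia,ib)$ \emph{long} if $b-a>4R$; this includes the two infinite edges. Its \emph{funnel} is the domain
\[
\cW_J:=\{Z:\ a+R-\max(\Re Z,0)<\Im Z<b-R+\max(\Re Z,0)\}\subset\cD.
\]
On $\cW_J$ we have $\rho\geq R/2$, and $\rho$ is $1$-Lipschitz along paths. Every horizontal line lies in every funnel once $\Re Z$ is large enough.

\begin{lemma}\label{lem-model}
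If $R$ is large enough, then for each long edge $J$ equation \eqref{normal} has a holomorphic solution $\eta_J$ on $\cW_J$ with $|\eta_J|+|\dot\eta_J|\lesssim\rho^{-3/2}$.
\end{lemma}

\begin{proof}
Consider the Banach space of holomorphic functions on $\cW_J$ with finite norm $\sup\rho^{3/2}|\phi|$, and the operator
\[
\mathcal G\phi(Z):=-\frac12\int_{-\infty}^Ze^{\zeta-Z}\phi(\zeta)\,d\zeta-\frac12\int_Z^{+\infty}e^{Z-\zeta}\phi(\zeta)\,d\zeta.
\]
The paths lie in $\cW_J$, have slope at most $1$ in modulus, and are eventually horizontal. By Cauchy's theorem the integrals do not depend on the paths, and $\eta=\mathcal G\phi$ solves $\ddot\eta-\eta=\phi$.

At arclength $t$ from $Z$ the exponentials are at most $e^{-t/\sqrt2}$ in modulus, while $\rho(Z)\leq(1+t)\rho(\zeta)$. So $\mathcal G$ and $\frac d{dZ}\mathcal G$ have norm $\cO(1)$. By Lemma \ref{lem-normal}, on any ball of absolute radius the map $\eta\mapsto\mathcal G(g\eta+F(\cdot,\eta)-f)$ has Lipschitz constant $\cO(R^{-2})$. It sends $0$ to a function of norm $\cO(1)$. For large $R$ it is therefore a contraction of such a ball, and its fixed point is $\eta_J$.
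\end{proof}

Let $w_J$ be the solution of \eqref{p4} obtained from $\eta_J$ by \eqref{eta}. Like every solution, it extends to a meromorphic function of $y\in\mathbb C$ \cite{GLS}.

\begin{lemma}\label{lem-series}
Let $K\geq1$. Suppose that $Z\in\cD$ satisfies $D\geq CK$ and $\Re Z\geq-\frac12\log D$, and that the half-line $Z+[-D/4,\infty)$ lies in $\cW_J$. Then $w_J-\sum_{k<K}W_k$ satisfies the bound \eqref{main} at $Z$, without the term $e^{-\Re Z}$.
\end{lemma}

\begin{proof}
For $0\leq j\leq K$ let $\Delta_j$ be the disc about $Z$ of radius $D/4-jD/(8K)$. The disc $\Delta_0$ lies in $\cD$, and $\rho\asymp D$ on it, because a finite edge that meets $\Delta_0$ has length at least $D$. For complex $\hbar$ define $\eta_0:=0$ and
\[
\eta_{j+1}:=\hbar^2(\ddot\eta_j-g\eta_j+f)-F(\cdot,\eta_j).
\]
We claim that, for a large absolute constant $C_1$ and $|\hbar|\leq\hbar_K:=D/(2C_1K)$,
\begin{equation}\label{iteration}
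\sup_{\Delta_j}|\eta_{j+1}-\eta_j|\lesssim|\hbar|^2D^{-3/2}\Big(\frac{C_1K|\hbar|}{D}\Big)^{2j},\qquad0\leq j\leq K,
\end{equation}
with an implied constant independent of $j$. For $j=0$ this is the bound on $f$. If it holds below $j$, then $\eta_j$ and $\eta_{j-1}$ are $\cO(|\hbar|^2D^{-3/2})$, and hence at most $c\rho^{1/2}$. Between them $|\partial_\eta F|\lesssim|\hbar|^2D^{-2}$. Two derivatives cost a factor $\cO(K^2/D^2)$ on passing from $\Delta_{j-1}$ to $\Delta_j$. This proves \eqref{iteration} by induction.

Let $\omega(\hbar)$ be the function obtained from $\eta_K$ by \eqref{eta}. It is even and holomorphic in $|\hbar|\leq\hbar_K$. By \eqref{iteration} it solves the equation with parameter $\hbar$ up to order $\hbar^{2K+2}$, so its Taylor series begins with $\sum_{k\leq K}\hbar^{2k}W_k$. Moreover $|\omega-W|\lesssim|W/\La|^{1/2}D^{1/2}$. We may assume that $\hbar_K\geq2$, and then Cauchy's estimate gives
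\begin{equation}\label{taylor}
\Big|\omega(1)-\sum_{k<K}W_k\Big|\lesssim|W/\La|^{1/2}D^{1/2}\hbar_K^{-2K}\quad\text{on }\Delta_K.
\end{equation}
The same bound follows for the $Z$-derivative at the center.

Now take $\hbar=1$ and put $\xi(t):=(\eta_J-\eta_K)(Z+t)$ for real $|t|\leq D/8$. The residual of $\eta_K$ in \eqref{normal} is $\eta_{K+1}-\eta_K$; let $\sigma$ be its supremum on $\Delta_K$. Then $|\xi|\lesssim D^{-3/2}$ and $|\ddot\xi-\xi|\leq\frac12|\xi|+\sigma$. Hence $\frac{d^2}{dt^2}|\xi|\geq\frac12|\xi|-\sigma$ in the sense of distributions. Comparison with $2\sigma$ plus a multiple of $\cosh(t/\sqrt2)$ gives
\[
|\xi(t)|\lesssim\sigma+D^{-3/2}e^{-D/12}\qquad(|t|\leq1).
\]
The same bound then holds for $\ddot\xi$, and by interpolation for $\dot\xi(0)$. For $C_1\geq9$ we have $(C_1K/D)^{2K}\geq e^{-2D/(eC_1)}\geq e^{-D/12}$. So $|\xi(0)|+|\dot\xi(0)|\lesssim D^{-3/2}(C_1K/D)^{2K}$. By \eqref{eta} and Lemma \ref{lem-koebe}, passing from $\eta$ to $w$ multiplies such a bound by $\cO(|W/\La|^{1/2})$. Together with \eqref{taylor}, this proves the lemma.
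\end{proof}

\subsection{Comparison of the model solutions}
The next lemma shows that two model solutions differ by a single exponential, with a coefficient that can be read off near the vertices.

\begin{lemma}\label{lem-stokes}
If $R$ is large enough, then for any two long edges $I$ and $J$ the limit
\[
\kappa(I,J):=\lim_{\Re Z\to+\infty}e^Z(\eta_I-\eta_J)
\]
exists along every horizontal line and does not depend on the line. Moreover $|\kappa(I,J)|\lesssim1$.
\end{lemma}

\begin{proof}
On $\cW_I\cap\cW_J$ the difference $\xi=\eta_I-\eta_J$ satisfies $\ddot\xi=(1+q)\xi$ with $|q|\lesssim\rho^{-2}$. Let $Z_0$ be a point of the intersection with $\Re Z_0\geq0$. Then $D(Z_0+t)\gtrsim R+t$ for $t\geq0$, so the integral of $|q|$ over this half-line is at most $\frac12$ for large $R$. The Volterra equation
\[
\chi(Z)=1+\frac12\int_Z^{+\infty}\big(1-e^{2(Z-\zeta)}\big)q(\zeta)\chi(\zeta)\,d\zeta
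\]
therefore has a solution on the half-line with $|\chi-1|\leq\frac12$ and $\chi\to1$. The function $e^{-Z}\chi$ solves the same linear equation as $\xi$, and any independent solution grows exponentially. Since $\xi$ is bounded, $\xi=\kappa e^{-Z}\chi$ for a constant $\kappa$. Thus the limit exists, and
\begin{equation}\label{kappabound}
|e^Z\xi(Z)|\leq3|e^{Z_0}\xi(Z_0)|\quad\text{on the half-line}.
\end{equation}

By \eqref{kappabound}, $e^Z\xi$ is bounded far to the right in each horizontal strip. Its horizontal translates form a normal family. Any limit is holomorphic and constant on horizontal lines, hence constant. So $\kappa$ does not depend on the line.

Two consecutive long edges are separated by $\cO(1)$ edges of length at most $4R$. Their funnels therefore share a point $Z_0$ with $0\leq\Re Z_0\lesssim R$, and \eqref{kappabound} bounds $\kappa$ by an absolute constant. The general case follows because $\kappa(I,J)$ is additive and there are $\cO(1)$ edges.
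\end{proof}

We now fix $R$. Let $I$ be the upper infinite edge, and put $\eta^+:=\eta_I$ and $w^+:=w_I$.

\begin{lemma}\label{lem-continue}
Let $J$ be a long edge and $\kappa=\kappa(I,J)$. Let $Z_0\in\cW_J$ satisfy \eqref{range} with $K=1$ and $C$ large. Then $\eta^+$ continues along the horizontal line from $+\infty$ to $Z_0$, with $|u|\leq\frac12$. At $Z_0$,
\begin{equation}\label{layer}
\eta^+-\eta_J=\kappa e^{-Z}\left(1+\cO\Big(\frac1D+\frac{e^{-\Re Z}}{D^{1/2}}\Big)\right),\qquad|\dot\eta^+-\dot\eta_J|\lesssim e^{-\Re Z}.
\end{equation}
\end{lemma}

\begin{proof}
Write $D=D(Z_0)$. We have $\rho(Z_0+t)\gtrsim D+t$ for $t\geq0$. This is clear if $\Re Z_0\geq0$. Otherwise $\Re Z_0\geq-\frac12\log D$, and the half-line passes at distance at least $D/2$ from the vertices.

The function $\eta_J+\xi$ solves \eqref{normal} exactly when $\ddot\xi-\xi=P(Z,\xi)$, where
\[
P(Z,\xi):=g\xi+F(Z,\eta_J+\xi)-F(Z,\eta_J).
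\]
By Lemmas \ref{lem-normal} and \ref{lem-model}, $|\partial_\xi P|\lesssim\rho^{-2}+\rho^{-1/2}|\xi|$ for $|\xi|\leq c\rho^{1/2}$. With $\xi=e^{-Z}\chi$, consider on the half-line the equation
\begin{equation}\label{volterra}
\chi(Z)=\kappa+\frac12\int_Z^{+\infty}\big(1-e^{2(Z-\zeta)}\big)e^\zeta P\big(\zeta,e^{-\zeta}\chi(\zeta)\big)\,d\zeta
\end{equation}
for continuous functions with $|\chi-\kappa|\leq|\kappa|$. By \eqref{range} and Lemma \ref{lem-stokes}, such functions satisfy $|\xi|\leq c\rho^{1/2}$. The right-hand side has Lipschitz constant
\[
\cO\left(\int_{Z_0}^{+\infty}\big(\rho^{-2}+\rho^{-1/2}e^{-\Re\zeta}\big)\,|d\zeta|\right)=\cO\Big(\frac1D+\frac{e^{-\Re Z_0}}{D^{1/2}}\Big),
\]
which is small. Since $P(Z,0)=0$, the map is a contraction of this set of functions. Its fixed point satisfies the first estimate in \eqref{layer}, and differentiating \eqref{volterra} gives the second.

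Far to the right, the proof of Lemma \ref{lem-stokes} shows that $e^Z(\eta^+-\eta_J)$ solves \eqref{volterra} and lies in the same set. The two solutions therefore agree there, and $\eta_J+\xi$ is the continuation of $\eta^+$.
\end{proof}

\subsection{The asymptotic expansion}
We will use twice the following elementary fact:
\begin{equation}\label{unique}
\text{if $\ddot\xi=(1+q)\xi$ on a horizontal line, $|q|\leq\tfrac12$, and $\xi$ grows at most polynomially, then $\xi=0$.}
\end{equation}
Indeed, $\phi=|\xi|^2$ satisfies $\ddot\phi\geq\phi$, so it grows exponentially in one direction unless it vanishes.

\begin{proof}[Proof of Theorem \ref{thm-main}]
The funnel $\cW_I$ contains an upper half-plane, and $w^+/W\to1$ there by Lemma \ref{lem-model}. Let $w$ be another solution with this property. For fixed parameters, $|W\La|\asymp|Z|$ as $Z\to\infty$ in that half-plane, so the corresponding $\eta$ is $o(D^{1/2})$. On a sufficiently high horizontal line, Lemma \ref{lem-normal} shows that $\eta-\eta^+$ satisfies the hypotheses of \eqref{unique}. Hence $w=w^+$.

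Now let $Z$ satisfy \eqref{range}, and let $s$ be the distance from $i\Im Z$ to $\cV$. We choose a long edge $J$ whose funnel contains $Z+[-D/4,\infty)$.
\begin{itemize}
\item If $s\geq D/2$, we take the edge containing $i\Im Z$. The whole horizontal line lies in its funnel.
\item If $s<D/2$, then $|\Re Z|>\frac{\sqrt3}2D$, and $\Re Z$ is positive by \eqref{range}. The vertex nearest to $Z$ is within $\cO(R)$ of a long edge, which we take as $J$. This works for large $D$ because $\frac{\sqrt3}{2}-\frac14>\frac12$.
\end{itemize}
If no vertex is higher than $Z$, we can take $J=I$ in both cases.

Lemma \ref{lem-series} bounds $w_J-\sum_{k<K}W_k$. If $J\neq I$, then Lemma \ref{lem-continue} and \eqref{eta} show that $w^+-w_J$ and its $Z$-derivative are $\cO(|W/\La|^{1/2}e^{-\Re Z})$. This proves \eqref{main}. Since $|u|\leq\frac12$, the function $w^+$ is finite and nonzero at $y(Z)$. The proof for $w^-$ is the same, starting from the lower infinite edge.
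\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-rational} and \ref{thm-euclid}]
A rational solution with the stated behavior satisfies $w/W\to1$ in all directions at the corresponding puncture. By uniqueness it equals both $w^+$ and $w^-$. For $w=w^{(III)}_{m,n}$, Theorem \ref{thm-main} with $K=1$ gives
\[
|w-W|\lesssim\cE,\qquad|w'-W'|\lesssim|\La|\cE,\qquad|w|\geq|W|/4.
\]
We use $w^+$ above the vertices and $w^-$ below them to omit the exponential term.

In the range \eqref{range} we have $M\lesssim|W|$. This holds on the closed outer half-planes by Lemmas \ref{lem-size} and \ref{lem-halfplanes}, and extends a distance $\frac12\log D$ past them by Lemma \ref{lem-koebe}. Also
\[
\frac{W'+2N}{W}=\frac{2\widehat W}{\La^2}+B-A=\cO(M).
\]
It follows that $(w'+2N)/w=2\widehat W/\La^2+B-A+\cO(\cE)$. Together with \eqref{three} and \eqref{companion}, this proves \eqref{rational}.

For Theorem \ref{thm-euclid}, apply \eqref{hayman} in the $y$-plane, on the disc of radius $\delta N^{1/2}$ about $y$. There $A,B,W,\La^2$ are holomorphic and zero-free, and take no value more than $8$ times. As in Lemma \ref{lem-koebe}, $|\La|$ varies by a bounded factor on the disc of half that radius, and $|\La|^2\gtrsim\delta N^{1/2}M$. By Lemma \ref{lem-size}(a) and (b),
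\[
|\La|\gtrsim(\delta N)^{1/2},\qquad|W/\La|\lesssim\delta^{-1/2}.
\]
Any path from $y$ to $E_{\mu,\nu}$ therefore has $\int|\La\,dy|\gtrsim\delta^{3/2}N$. So $D\gtrsim\delta^{3/2}N$, and also $\Re Z\gtrsim\delta^{3/2}N$ whenever the exponential term is present in $\cE$. For $\delta\geq CN^{-2/3}$ condition \eqref{range} holds, and $\cE\lesssim\delta^{-1/4}(\delta^{3/2}N)^{-3/2}=\delta^{-5/2}N^{-3/2}$.
\end{proof}

\subsection{The boundary-layer constant}

\begin{proof}[Proof of Theorem \ref{thm-edge}]
Fix the integer $n\geq0$. For now we allow $m=\mu-\frac12\geq C$ to be real.

\emph{Step 1: the imaginary axis.} Let $\cL$ be the arc $0<p<2\nu$ of $\cC$ on which $A=-ia$, $B=ib$ and $W=-i\omega$ with $a,b,\omega>0$. It joins $\iH$ to an inner puncture. Along it $y=it$, where $t=\frac12(a+\omega-b)$ runs through $\mathbb R$, and
\[
b(\omega-a)=2\mu,\qquad-\La^2=(b+\omega-a)^2+4ab=(a+b-\omega)^2+4b\omega.
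\]
So $\La\,dy$ is real and nonzero, and $\cL$ is a horizontal line in $\cD$. It crosses a finite edge $J$, since it does not return to $\iH$.

The displayed formulas give $|\La|\geq b+(\omega-a)$, $|\La|^2\geq4ab$ and $|\La|^2\geq4b\omega\geq8\mu$. Hence $\mu\omega\lesssim|\La|^3$, and the quantity $\varepsilon$ in \eqref{eps} is $\cO(1/\mu)$ on $\cL$. By \eqref{identities}, the logarithmic $Z$-derivatives of $A,B,W,\La$ are $\cO(\varepsilon)$, so $|d\varepsilon|\lesssim\varepsilon^2|dZ|$. Since $\varepsilon$ is infinite at the vertices, $D\gtrsim\mu$ on $\cL$. Thus $J$ is long, $\cL\subset\cW_J$, and $\rho\gtrsim\mu$ on $\cL$.

In the range of the theorem, Lemmas \ref{lem-series} and \ref{lem-continue} apply with this edge. With \eqref{eta} and \eqref{WL} they give the stated formula, with $\kappa=\kappa(I,J)$. It remains to compute $|\kappa|$.

\emph{Step 2: identification of $w_J$.} Define
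\[
\tau_{m,n}(t):=\frac1{n!}\int_{(0,\infty)^n}\prod_{j<k}(s_j-s_k)^2\prod_{j}s_j^me^{-s_j^2+2ts_j}\,ds,\qquad
\widetilde w(it):=-i\frac{d}{dt}\log\frac{\tau_{m,n+1}(t)}{\tau_{m+1,n}(t)}.
\]
For integer $m$, the same integral over $\mathbb R^n$ is a constant multiple of $e^{nt^2}H_{m,n}(it)$, and the same formula then gives $w^{(III)}_{m,n}$.

The function $\widetilde w$ is one of the classical parabolic cylinder solutions of \eqref{p4} with parameters \eqref{params}; see \cite{FW}. This can also be checked as follows. The integrals are Hankel determinants of moments. Integration by parts expresses all moments and their derivatives through two consecutive ones, so the assertion is a polynomial identity in $m$, $t$ and the ratio of these two moments. For integer $m$ the identity holds when the ratio is $H_{m+1}(it)/(2iH_m(it))$. The degree of this rational function tends to infinity with $m$, so the identity holds in general.

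We claim that $\widetilde w=w_J$. Write $\widetilde w=W(1+\widetilde u)^2$ on $\cL$. Choose an absolute $c_1\leq\frac12$ such that $\Theta(u)\leq c_1$ implies $|\partial_\eta F|\leq\frac14$ in \eqref{Theta}. On $\cL$ we have $|g|\leq\frac14$, and the function $u_J$ belonging to $w_J$ satisfies $\Theta(u_J)\leq c_1/2$, provided $C$ is large. Let $\mathcal M$ be the set of $m\geq C$ for which $\Theta(\widetilde u)\leq c_1$ on all of $\cL$. It is closed.

If $m\in\mathcal M$, then \eqref{unique} gives $\widetilde w=w_J$, so in fact $\Theta(\widetilde u)\leq c_1/2$. By Laplace's method, $i\widetilde w\sim2t$ as $t\to+\infty$ and $i\widetilde w\sim N/|t|$ as $t\to-\infty$. The function $\omega$ behaves in the same way, and $M\asymp|\La|$ at both ends. Hence $\Theta(\widetilde u)\to0$ as $t\to\pm\infty$, locally uniformly in $m$. So $\mathcal M$ is also open in $[C,\infty)$.

To see that $\mathcal M$ is not empty, let $m\to\infty$. Let $s_*>0$ solve $2s_*(s_*-t)=m$, and substitute $s_j=s_*\sigma_j$. The one-variable weight becomes a multiple of
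\[
\exp\big(m(\log\sigma-\sigma)-s_*^2(\sigma-1)^2\big).
\]
So the mean of each $\sigma_j$ tends to $1$, uniformly in $t$. As $\frac d{dt}\log\tau_{m,n}$ is the mean of $2\sum s_j$, we get $i\widetilde w=2s_*(1+o(1))$. Also $\omega(\omega-2t)=2(\mu-\nu+p)$ with $0<p<2\nu$, so $\omega=2s_*(1+o(1))$. For $\mu\geq\nu$ we have $ab\leq b(\omega-a)$, whence $M\lesssim|\La|$ on $\cL$. Therefore $\Theta(\widetilde u)\to0$ uniformly on $\cL$. It follows that $\mathcal M=[C,\infty)$, which proves the claim.

\emph{Step 3: the constant.} Let $m$ be an integer and let $t\to+\infty$. We have
\[
\tau_{m,n}\sim e^{nt^2}t^{mn}\prod_{j<n}\frac{\sqrt\pi\,j!}{2^j}.
\]
The main correction from extending the integral to $\mathbb R^n$ comes from the region where exactly one variable is negative. For $\tau_{m,n+1}$ its relative size is asymptotic to
\[
\frac{(-1)^mm!}{(2t)^{m+1}}\,t^{2n}\,\frac{\tau_{m,n}}{\tau_{m,n+1}}\sim\frac{(-1)^m\,m!\,2^{n-m-1}}{\sqrt\pi\,n!}\,t^{2n-2m-1}e^{-t^2}.
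\]
For $\tau_{m+1,n}$ it is smaller by a factor of order $t^{-4}$, or absent if $n=0$. These expansions hold in a sector about the positive axis and may be differentiated. Hence
\[
|w^{(III)}_{m,n}-w_J|\sim\frac{m!\,2^{n-m}}{\sqrt\pi\,n!}\,t^{2(n-m)}e^{-t^2}.
\]
By the definition of $\kappa$, the left-hand side is also asymptotic to $2|\kappa|e^{-\Re Z}$, because $|W/\La|\to1$. Finally, \eqref{Zdef} with $\La\sim-2y$ gives
\[
\Re Z=t^2+\mu-\nu+\mu\log\frac{2t^2}{\mu}-\nu\log\frac{2t^2}{\nu}+o(1).
\]
Comparing the two expressions yields $2|\kappa|=\gamma(\mu)/(\sqrt\pi\,\gamma(\nu))$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMNO} M. Alameddine, O. Marchal, N. Nikolaev, and N. Orantin, The WKB Riemann-Hilbert problem for the Painlev\'e I system, arXiv:2610.20123.

\bibitem{B} R. Buckingham, Large-degree asymptotics of rational Painlev\'e-IV functions associated to generalized Hermite polynomials, \emph{Int. Math. Res. Not.} (2020), 5534--5577; arXiv:1706.09005.

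\bibitem{BM} R. Buckingham and P. Miller, Large-degree asymptotics of rational Painlev\'e-IV solutions by the isomonodromy method, \emph{Constr. Approx.} \textbf{56} (2022), 233--443; arXiv:2008.00600.

\bibitem{Clarkson} P. Clarkson, The fourth Painlev\'e equation and associated special polynomials, \emph{J. Math. Phys.} \textbf{44} (2003), 5350--5374.

\bibitem{FW} P. Forrester and N. Witte, Application of the $\tau$-function theory of Painlev\'e equations to random matrices: PIV, PII and the GUE, \emph{Comm. Math. Phys.} \textbf{219} (2001), 357--398.

\bibitem{GLS} V. Gromak, I. Laine, and S. Shimomura, \emph{Painlev\'e Differential Equations in the Complex Plane}, de Gruyter, 2002.

\bibitem{Hayman} W. Hayman, \emph{Multivalent Functions}, 2nd ed., Cambridge University Press, 1994.

\bibitem{Jenkins} J. Jenkins, \emph{Univalent Functions and Conformal Mapping}, Springer, 1958.

\bibitem{JK} N. Joshi and A. Kitaev, On Boutroux's tritronqu\'ee solutions of the first Painlev\'e equation, \emph{Stud. Appl. Math.} \textbf{107} (2001), 253--291.

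\bibitem{KK} S. Kamimoto and T. Koike, On the Borel summability of 0-parameter solutions of nonlinear ordinary differential equations, \emph{RIMS K\^oky\^uroku Bessatsu} \textbf{B40} (2013), 191--212.

\bibitem{KT} T. Kawai and Y. Takei, \emph{Algebraic Analysis of Singular Perturbation Theory}, American Mathematical Society, 2005.

\bibitem{MR1} D. Masoero and P. Roffelsen, Poles of Painlev\'e IV rationals and their distribution, \emph{SIGMA} \textbf{14} (2018), 002; arXiv:1707.05222.

\bibitem{MR2} D. Masoero and P. Roffelsen, Roots of generalised Hermite polynomials when both parameters are large, \emph{Nonlinearity} \textbf{34} (2021), 1663--1732; arXiv:1907.08552.

\bibitem{Murata} Y. Murata, Rational solutions of the second and the fourth Painlev\'e equations, \emph{Funkcial. Ekvac.} \textbf{28} (1985), 1--32.

\bibitem{Neishtadt} A. Neishtadt, The separation of motions in systems with rapidly rotating phase, \emph{J. Appl. Math. Mech.} \textbf{48} (1984), 133--139.

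\bibitem{NY} M. Noumi and Y. Yamada, Symmetries in the fourth Painlev\'e equation and Okamoto polynomials, \emph{Nagoya Math. J.} \textbf{153} (1999), 53--86.

\bibitem{Olver} F. Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.

\bibitem{Strebel} K. Strebel, \emph{Quadratic Differentials}, Springer, 1984.

\end{thebibliography}

\end{document}
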